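\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rr}{{R^\ast}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\arr}{\rightarrow}
\newcommand{\larr}{\longrightarrow}
\newcommand{\mt}{\mapsto}
\newcommand{\ep}{\varepsilon}
\newcommand{\we}{\wedge}

\begin{document}

\title[Third homology via points and lines]
{Third homology of general linear groups via points and lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
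For a commutative ring $R$ with many units, Mirzaii determined the kernel of
$H_3(\GL_2(R),\z)\arr H_3(\GL_3(R),\z)$ and showed that it is killed by $2$.
We give a short proof of this theorem. The spectral sequence calculations
behind the earlier proof are replaced by a complex of four modules and one
identity for five points of the projective plane.
\end{abstract}

\maketitle

\section*{Introduction}

Much of what is known about the relation between the homology of general linear
groups and $K$-theory comes from stability theorems. Over an infinite field
$F$, Suslin showed that $H_n(\GL_m(F),\z)$ does not depend on $m$ once
$m\ge n$, and that the map
\[
H_n(\GL_{n-1}(F),\z)\larr H_n(\GL_n(F),\z)
\]
has cokernel $K_n^M(F)$ \cite{suslin}. Nesterenko--Suslin \cite{ns} and Guin
\cite{guin} extended these results to large classes of rings.

The kernel of this map is harder to understand. Suslin expected it to be
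torsion. This was confirmed for $n=3$ by Sah \cite{sah} and Elbaz-Vincent
\cite{elbaz}, and for all $n$ by Galatius, Kupers and Randal-Williams
\cite{gkrw}, who prove injectivity with coefficients in any field in which
$(n-1)!$ is invertible. For $n=3$ there is an integral answer, due to Mirzaii
\cite[Theorem 3.1]{m2012}. If $R$ is a commutative ring with many units, then
the kernel of
\[
\inc_\ast:H_3(\GL_2(R),\z)\larr H_3(\GL_3(R),\z)
\]
is the set of sums
\[
\sum \mathbf{c}\big(\diag(a,1),\diag(1,b),\diag(c,c^{-1})\big)
\]
for which
\[
\sum \big(a\otimes\{b,c\}+b\otimes\{a,c\}\big)=0
\quad\text{in } \rr\otimes K_2^M(R),
\]
and this kernel is killed by $2$. In this article we give a simpler proof of
this statement, in the same generality (Theorem \ref{main}).

The known proof has two parts. The first is the exactness of
\[
H_3(\rr\times\rr\times\rr)\larr H_3(\rr\times\GL_2(R))\larr H_3(\GL_3(R)),
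\]
proved in \cite[Corollary 3.5]{m2008} by the method of \cite{sah} and
\cite{elbaz}. There one enlarges the complex of generic configurations in the
projective plane by allowing collinear points. One then shows that three rows
of the resulting spectral sequence vanish in a range, by orbit-by-orbit
calculations with configurations of up to six points. The second part, in
\cite{m2012}, constructs splittings of K\"unneth sequences and follows the
first map through nine summands. The later treatment in \cite{m2020} takes the
same exact sequence as its input.

We replace both parts. Instead of enlarging the generic complex, we map it to a
complex $D_3\arr D_2\arr D_1\arr D_0$ in which collinear cycles have been
divided out. The module $D_3$ has no homology, and $D_2$ and $D_1$ have the
same homology. One identity for five points then reduces the main obstruction
to a single unit of $R$, which is easily seen to be $1$. For the second part we
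apply two explicit operators, and no splitting has to be chosen. Apart from
standard homological algebra we use only two results, both classical: the
homology of affine groups and the computation of $H_2(\GL_2(R))$. They are
stated in Section \ref{diagonal}.

Several ingredients come from earlier work. Subdividing a configuration at the
intersection of two of its lines is a device of Elbaz-Vincent; see
\cite[Lemma 3.1]{m2008}. Over a field, the kernel of $D_1\arr D_0$ is the
Steinberg module, and the relations defining $D_2$ are among those of Lee and
Szczarba \cite{ls}. Lemma \ref{triangle} was suggested by the compatibility of
product and coproduct in Steinberg homology \cite{amp}. The two short
calculations in the final proof of Theorem \ref{main} are those of
\cite{m2012}. We do not decide whether the kernel is always trivial, a question
discussed in \cite{ht}.

\subsection*{Notation}
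Throughout, $R$ is a commutative ring \emph{with many units}: for $n\ge2$, any
finite family of surjective linear forms on $R^n$ takes unit values at some
common vector. We write $\GL_n$ for $\GL_n(R)$ and $H_n(\Gamma)$ for
$H_n(\Gamma,\z)$, and we embed $\GL_n$ in $\GL_{n+1}$ by $g\mt\diag(g,1)$. A
homomorphism and the maps it induces on homology are usually given the same
name. For commuting elements $g_1,\dots,g_n$ of a group we abbreviate
\[
g_1\we\dots\we g_n=\mathbf{c}(g_1,\dots,g_n)
=\sum_{\sigma\in\Sigma_n}\mathrm{sign}(\sigma)
[g_{\sigma(1)}|\dots|g_{\sigma(n)}].
\]
This is the Pontryagin product \cite[Chapter V]{brown}. It is multilinear,
alternating and compatible with the cross product $\times$. For $a\in\rr$, the
diagonal matrix with $a$ in position $i$ and $1$ elsewhere is denoted by $a_i$.
Finally, $G=\GL_3$, and $T=(\rr)^3$ is its diagonal subgroup.

\section{Homology of diagonal and triangular groups}\label{diagonal}

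Let $\ep_i:T\arr T$ replace the $i$-th coordinate by $1$. The following lemma
is the usual decomposition into cross effects.

\begin{lem}\label{cross}
{\rm (i)} On $H_2(T)$ we have
$1=\ep_1+\ep_2+\ep_3-\ep_1\ep_2-\ep_1\ep_3-\ep_2\ep_3$.
\par{\rm (ii)} The group $H_3(T)$ is generated by the images of
$\ep_1,\ep_2,\ep_3$ and the classes $a_1\we b_2\we c_3$.
\end{lem}

\begin{proof}
Write the normalized bar complex of $\rr$ as $\z\oplus N$, with $N$ in positive
degrees. By the Eilenberg--Zilber theorem, $(1-\ep_1)(1-\ep_2)(1-\ep_3)$ is the
projection of $H_\ast(T)$ onto $H_\ast(N^{\otimes3})$. By the K\"unneth formula
this summand is zero in degree $2$ and is $\rr\otimes\rr\otimes\rr$ in degree
$3$. Now expand the product, noting that $\ep_1\ep_2\ep_3=0$ in positive
degrees.
\end{proof}

The first result that we quote is due to Suslin for fields
\cite[Theorem 1.9]{suslin}. For rings with many units see \cite[\S1]{ns} and
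\cite[2.2.2]{guin}.

\begin{thm}\label{affine0}
Let $\rr$ act on $R^n$ by scalar multiplication. Then the inclusion
$\rr\arr R^n\rtimes\rr$ induces an isomorphism on integral homology.
\end{thm}

\begin{cor}\label{affine}
Let $\Gamma$ be a subgroup of $\GL_n$, let $W$ be a $\Gamma$-module, and let
$P$ be one of the groups
\[
\begin{pmatrix}\Gamma&\ast\\0&\rr\end{pmatrix},\qquad
\begin{pmatrix}\rr&\ast\\0&\Gamma\end{pmatrix},
\]
acting on $W$ through $\Gamma$. Then the inclusion of the block diagonal
subgroup induces an isomorphism $H_\ast(\Gamma\times\rr,W)\simeq H_\ast(P,W)$.
\end{cor}

\begin{proof}
The kernel of $P\arr\Gamma$ is isomorphic to $R^n\rtimes\rr$ and acts trivially
on $W$. By Theorem \ref{affine0} and universal coefficients, it has the same
homology with coefficients in $W$ as its subgroup $\rr$. The claim follows from
the comparison theorem for the extensions $\Gamma\times\rr\arr\Gamma$ and
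$P\arr\Gamma$.
\end{proof}

The second result that we quote is the case $n=2$ of
\cite[Th\'eor\`eme 2]{guin}.

\begin{thm}\label{k2}
The rule $\{b,c\}\mt b_1\we c_2$ defines an isomorphism from $K_2^M(R)$ to the
cokernel of $H_2(\GL_1)\arr H_2(\GL_2)$.
\end{thm}

Put $\tau(g)=\diag(\det g,1)$ for $g\in\GL_2$. Then $\tau$ projects
$H_2(\GL_2)$ onto the image of $H_2(\GL_1)$. Hence $\tau-1$ induces a split
injection
\[
\iota:K_2^M(R)\larr H_2(\GL_2),\qquad
\{b,c\}\mt b_1\we c_1-b_1\we c_2 .
\]
By the K\"unneth formula, the map
\begin{equation}\label{lambda}
\lambda:\rr\otimes K_2^M(R)\larr H_3(\rr\times\GL_2),\qquad
a\otimes\{b,c\}\mt a\times\iota\{b,c\},
\end{equation}
is therefore injective.

\section{A complex of points and lines}

A \emph{point} is a submodule of $R^3$ generated by one member of a basis, and
a \emph{line} is a submodule generated by two members of a basis. We often
write a vector for the point that it generates. A point $q$ is \emph{off} the
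line $\ell$ if $R^3=\ell\oplus q$. A tuple of points is \emph{generic} if any
three or fewer of its members are generated by distinct members of a basis. The
line spanned by a generic pair $(x_0,x_1)$ is written $x_0x_1$.

Let $C_k$ be the free abelian group on the generic tuples $(x_0,\dots,x_k)$,
with the simplicial differential $\partial$. We denote concatenation of tuples,
extended bilinearly, by $\ast$. The augmented complex $C_\bullet\arr\z$ is
exact. Indeed, given a cycle $z$, a point $q$ can be added to all tuples of $z$
as soon as finitely many determinants are units. These determinants are
surjective linear forms in a generator of $q$. So $q$ exists, and
$z=\partial(q\ast z)$.

For a line $\ell$, let $C_0(\ell)$ be spanned by the points contained in
$\ell$, and let $C_1(\ell)$ be spanned by the generic pairs with
$x_0x_1=\ell$. Set
\[
I(\ell)=\ker\big(C_0(\ell)\arr\z\big),\qquad
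Z(\ell)=\ker\big(C_1(\ell)\arr C_0(\ell)\big).
\]
A point contained in $\ell\simeq R^2$ is generated by a unimodular vector,
hence by a member of a basis of $\ell$. The argument above, applied in $\ell$,
shows that $\partial$ identifies $C_1(\ell)/Z(\ell)$ with $I(\ell)$. If any two
of $x_0,x_1,x_2$ form a generic pair spanning $\ell$, we write
\[
[x_0,x_1,x_2]=(x_1,x_2)-(x_0,x_2)+(x_0,x_1)\in Z(\ell).
\]

In the following sums, $\ell$ runs over all lines and $q$ over the points off
$\ell$. We have
\[
C_1=\bigoplus_\ell C_1(\ell),\qquad
C_2=\bigoplus_{\ell,q}C_1(\ell)\ast q=\bigoplus_{\ell,q}q\ast C_1(\ell),
\]
and $\partial(z\ast q)=z=\partial(q\ast z)$ for $z\in Z(\ell)$. Define
$G$-modules
\begin{align*}
D_0&=C_0,\\
D_1&=C_1\Big/\bigoplus_\ell Z(\ell)=\bigoplus_\ell I(\ell),\\
D_2&=C_2\Big/\bigoplus_{\ell,q} Z(\ell)\ast q=\bigoplus_{\ell,q}I(\ell),\\
D_3&=\big\lan (q-q')\ast z \ :\ z\in Z(\ell),\ q,q' \text{ off }\ell\big\ran
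\subseteq C_2 .
\end{align*}
Let $f_k:C_k\arr D_k$ be the quotient map for $k\le2$. The differential of
$C_\bullet$ induces maps $D_2\arr D_1\arr D_0$, and we let $D_3\arr D_2$ be the
restriction of $f_2$. This gives a complex, since $D_3$ consists of cycles of
$C_2$.

Every generic quadruple $(x_0,x_1,x_2,x_3)$ is a $G$-translate of the
\emph{standard frame} $(e_1,e_2,e_3,e_1+e_2+e_3)$. In the standard frame the
intersection $y=x_0x_1\cap x_2x_3$ is the point $e_1+e_2$. So $[x_0,x_1,y]$ and
$[y,x_2,x_3]$ are always defined, and we obtain a $G$-map
\[
f_3:C_3\larr D_3,\qquad (x_0,x_1,x_2,x_3)\mt (x_1-x_0)\ast[y,x_2,x_3].
\]

\begin{lem}\label{exact}
The maps $f_0,\dots,f_3$ commute with the differentials, and the sequence
$D_3\arr D_2\arr D_1\arr D_0\arr\z\arr0$ is exact.
\end{lem}

\begin{proof}
In $C_2$ we have
\begin{align*}
\partial(x_0,x_1,x_2,x_3)&=(x_1-x_0)\ast(x_2,x_3)+(x_0,x_1)\ast(x_3-x_2)\\
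&=(x_1-x_0)\ast[y,x_2,x_3]+[x_0,x_1,y]\ast(x_3-x_2),
\end{align*}
because the two terms $\mp(x_1-x_0)\ast y\ast(x_3-x_2)$ cancel. The last summand
is zero in $D_2$, which proves the first claim.

For exactness it is now enough to lift each cycle of $D_k$, $k\le2$, to a cycle
of $C_k$. For $k\le1$ any lift will do. For $k=2$ a lift has boundary
$\sum z_\ell$ with $z_\ell\in Z(\ell)$. We correct it by subtracting
$\sum z_\ell\ast q_\ell$, where $q_\ell$ is any point off $\ell$.
\end{proof}

Suppose that an element $w$ of a $G$-module $W$ is fixed by a subgroup
$\Gamma$. For $t\in H_n(\Gamma)$, let $t\otimes w\in H_n(G,W)$ be the image of
$t$ under the map induced by $\Gamma\subseteq G$ and $\z\arr W$, $1\mt w$. This
class is additive in $t$ and $w$, and natural in $W$. It does not change if we
conjugate $t$ by an element $g\in G$ and replace $w$ by $gw$.

\begin{lem}\label{modules}
{\rm (i)} $H_\ast(G,D_3)=0$.
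\par{\rm (ii)} The map $d:D_2\arr D_1$, $(x_0,x_1,x_2)\mt(x_0,x_1)$, induces an
isomorphism on $H_\ast(G,-)$.
\par{\rm (iii)} The map $H_n(T)\arr H_n(G,C_1)$, $t\mt t\otimes(e_1,e_2)$, is an
isomorphism.
\end{lem}

\begin{proof}
Let $P$ be the stabilizer of $\ell=e_1e_2$, and let $X$ be the set of points
off $\ell$. Then $P$ acts transitively on $X$, and the stabilizer of $e_3$ is
$\GL_2\times\rr$. Let $W$ be a $\GL_2$-module. By Shapiro's lemma and Corollary
\ref{affine}, the augmentation $\z[X]\otimes W\arr W$ induces an isomorphism on
$H_\ast(P,-)$.

For $W=Z(\ell)$, the kernel of the augmentation becomes $D_3$ after induction
from $P$ to $G$. For $W=I(\ell)$, the augmentation becomes $d$. This proves (i)
and (ii). For (iii), note that $G$ is transitive on generic pairs, and apply
Corollary \ref{affine} to the stabilizer of $(e_1,e_2)$.
\end{proof}

\section{The third homology of $\GL_3$}

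Let $Z_k$ be the kernel of the differential on $D_k$, and put $Z_{-1}=\z$. By
Lemma \ref{exact} we have exact sequences
\[
0\larr Z_k\larr D_k\larr Z_{k-1}\larr0,\qquad 0\le k\le3 .
\]
We write $\delta$ for their connecting homomorphisms. Our aim is to show that
$\delta$ vanishes on $H_3(G,Z_0)$.

For a generic quadruple $(o,u,p,v)$, put $u'=up\cap ov$ and $v'=ou\cap pv$. In
the standard frame these are the points $e_2+e_3$ and $e_1+e_2$. Define
\[
F(o,u,p,v)=(u-o)\ast[v',p,v]+(p-u)\ast[o,u',v]\in D_3 .
\]
This construction is $G$-equivariant.

\begin{lem}\label{five}
{\rm (i)} The image of $F(o,u,p,v)$ in $D_2$ is
\[
(u,o,p)+(p-u)\ast(o,u').
\]
\par{\rm (ii)} Let $x=(u_0,u_1,p,v_0,v_1)$ be generic, and let
$o=u_0u_1\cap v_0v_1$. Then
\[
f_3(\partial x)=\sum_{i=0}^1(-1)^i\big(F(o,u_i,p,v_1)-F(o,u_i,p,v_0)\big).
\]
\end{lem}

\begin{proof}
(i) Sorting the twelve triples of $F(o,u,p,v)$ by their last entries gives the
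following identity in $C_2$:
\begin{align*}
F(o,u,p,v)={}&(u,o,p)+(p-u)\ast(o,u')\\
&+[u,p,u']\ast v+[u,o,v']\ast(v-p)-\big((o,p)+(p,o)\big)\ast v .
\end{align*}
The three terms on the second line vanish in $D_2$.

(ii) We have $ou_i=u_0u_1$ and $ov_j=v_0v_1$, so the quadruples
$(o,u_i,p,v_j)$ are generic. Their auxiliary points are
$u_i'=u_ip\cap v_0v_1$ and $v_j'=u_0u_1\cap pv_j$. By the definition of $f_3$,
\begin{align*}
f_3(\partial x)={}&(p-u_1)\ast[u_1',v_0,v_1]-(p-u_0)\ast[u_0',v_0,v_1]\\
&+(u_1-u_0)\ast\big([o,v_0,v_1]-[v_1',p,v_1]+[v_0',p,v_0]\big).
\end{align*}
Substitute
\[
[u_i',v_0,v_1]=[o,v_0,v_1]-[o,u_i',v_1]+[o,u_i',v_0].
\]
The three terms containing $[o,v_0,v_1]$ cancel, and what remains is the stated
formula.
\end{proof}

\begin{lem}\label{unit}
The map $\delta^2:H_3(G,Z_0)\arr H_1(G,Z_2)$ is zero.
\end{lem}

\begin{proof}
Let $F_0\in D_3$ be the value of $F$ on the standard frame. By Lemma
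\ref{five}(i), its image in $D_2$ is
\[
\phi=(e_2,e_1,e_3)+(e_3-e_2)\ast(e_1,\lan e_2+e_3\ran)\in Z_2,
\]
where $e_3-e_2$ is a formal difference of two points. This element is fixed by
$\rr\times1\times1$. So we have a homomorphism
\[
\rr\larr H_1(G,Z_2),\qquad a\mt a_1\otimes\phi .
\]
Up to a universal sign, $\delta(a_1\otimes\phi)$ is the class of $a_1F_0-F_0$
in $H_0(G,Z_3)$.

Each of the two differences in Lemma \ref{five}(ii) is a $G$-translate of such
an element. Indeed, move $(o,u_i,p,v_0)$ to the standard frame. The point $v_1$
lies on $ov_0$ and $(o,u_i,p,v_1)$ is generic. Hence $v_1$ becomes
$\lan ae_1+e_2+e_3\ran$ for a unit $a$, and the difference becomes
$a_1F_0-F_0$.

Now let $\eta\in H_3(G,Z_0)$. The complexes $C_\bullet$ and $D_\bullet$ agree
in degree $0$, so we can also apply to $\eta$ the connecting maps of
$C_\bullet$. By naturality, $\delta^3\eta\in H_0(G,Z_3)$ comes from
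$H_0(G,\partial C_4)$. It is therefore an integral combination of classes
$f_3(\partial x)$, and so $\delta^3\eta=\delta(a_1\otimes\phi)$ for some
$a\in\rr$. Since $H_1(G,D_3)=0$, we conclude that
\[
\delta^2\eta=a_1\otimes\phi .
\]

Being in the image of $\delta$, this class vanishes in $H_1(G,D_2)$. The
$G$-map $D_2\arr C_0$, $(x_0,x_1,x_2)\mt x_1-x_0$, sends $\phi$ to the formal
difference $e_1-e_3$. Hence $a_1\otimes e_1=a_1\otimes e_3$ in $H_1(G,C_0)$.
This group is the abelianized stabilizer of a point, and the action of the
stabilizer on that point gives a homomorphism to $\rr$. It sends the two
classes to $a$ and $1$ respectively. Thus $a=1$.
\end{proof}

\begin{lem}\label{triangle}
If $\xi\in H_2(G,D_2)$ maps to zero in $H_2(G,D_1)$, then it maps to zero in
$H_2(G,Z_1)$.
\end{lem}

\begin{proof}
Put $\Delta=(e_1,e_2,e_3)\in D_2$. The differential $D_2\arr D_1$ equals
$d+f_1d'$, where
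\[
d':D_2\larr C_1,\qquad (x_0,x_1,x_2)\mt(x_1,x_2)-(x_0,x_2).
\]
By Lemma \ref{modules}(iii) we can write $d'\xi=-t\otimes(e_1,e_2)$ with
$t\in H_2(T)$. The hypothesis then says that $d\xi=d(t\otimes\Delta)$, so
$\xi=t\otimes\Delta$ by Lemma \ref{modules}(ii). Applying $d'$ again gives
\[
t\otimes\big((e_1,e_2)-(e_1,e_3)+(e_2,e_3)\big)=0\quad\text{in }H_2(G,C_1).
\]
By Lemma \ref{modules}(iii) this means that
\begin{equation}\label{beta}
(1-s+r)\,t=0,
\end{equation}
where $s(a,b,c)=(a,c,b)$ and $r(a,b,c)=(b,c,a)$.

Define $\pi:H_2(T)\arr H_2(G,Z_1)$ by $\pi(t')=t'\otimes\partial\Delta$. We
must show that $\pi(t)=0$. Since $(x_0,x_1)=-(x_1,x_0)$ in $D_1$, a permutation
of the coordinates multiplies $\partial\Delta$, and hence $\pi$, by its sign.

Next let $t'\in H_2(1\times1\times\rr)$, and put $y=\lan e_1+e_2\ran$. In $D_2$
we have
\[
(e_2,y,e_3)-(e_1,y,e_3)+(e_1,e_2,e_3)=0 .
\]
Each of these triples is a translate of $\Delta$ by an element of
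$\GL_2\times1$, and this group centralizes $1\times1\times\rr$. So
$(1-1+1)\,t'\otimes\Delta=0$. Thus $\pi\ep_1\ep_2=0$, and by symmetry
$\pi\ep_i\ep_j=0$ whenever $i\ne j$.

Finally, $s\ep_2=\ep_3s$ and $r\ep_1=\ep_3r$. Hence Lemma \ref{cross}(i) gives
\[
\pi=\pi\ep_3+\pi\ep_2+\pi\ep_1=\pi\ep_3(1-s+r),
\]
and $\pi(t)=0$ by \eqref{beta}.
\end{proof}

Define $\sigma_1,\sigma_2:T\arr\rr\times\GL_2$ by
\[
\sigma_1(a,b,c)=(a,\diag(b,c)),\qquad \sigma_2(a,b,c)=(b,\diag(a,c)).
\]

\begin{prp}\label{gl3}
Let $\alpha\in H_3(\rr\times\GL_2)$ map to zero in $H_3(\GL_3)$ under the block
diagonal inclusion. Then there is $t\in H_3(T)$ with $\sigma_1t=\alpha$ and
$\sigma_2t=0$.
\end{prp}

\begin{proof}
Let $P_1$ and $P_2$ be the stabilizers of the point $e_1$ and of the line
$e_1e_3$, and let $B=P_1\cap P_2$. Corollary \ref{affine} identifies $H_3(P_1)$
and $H_3(P_2)$ with $H_3(\rr\times\GL_2)$. Applied twice, it identifies
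$H_3(B)$ with $H_3(T)$. Under these identifications $H_3(B)\arr H_3(P_i)$
becomes $\sigma_i$.

View $\alpha$ as an element of $H_3(P_1)=H_3(G,D_0)$. By hypothesis it is the
image of some $\eta\in H_3(G,Z_0)$. By Lemma \ref{unit}, the class
$\delta\eta\in H_2(G,Z_1)$ is the image of some $\xi\in H_2(G,D_2)$. As
$\delta\eta$ vanishes in $H_2(G,D_1)$, Lemma \ref{triangle} shows that
$\delta\eta=0$. So $\eta$, and hence $\alpha$, comes from $H_3(G,D_1)$.

Now $D_1=\bigoplus I(\ell)$ is the kernel of the map from
$\bigoplus C_0(\ell)=\z[G/B]$ to $\z[G/P_2]$, and $D_1\arr D_0$ is the
restriction of $\z[G/B]\arr\z[G/P_1]$. Thus $\alpha$ is the image of a class in
$H_3(B)$ which vanishes in $H_3(P_2)$.
\end{proof}

\section{The kernel of $H_3(\GL_2)\arr H_3(\GL_3)$}

For units $a,b,c$, put
\[
l_{a,b,c}=\mathbf{c}\big(\diag(a,1),\diag(1,b),\diag(c,c^{-1})\big)
\in H_3(\GL_2).
\]
Conjugation by the permutation matrix gives
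$a_1\we b_2\we c_1=a_2\we b_1\we c_2$, and therefore
\begin{equation}\label{l}
l_{a,b,c}=-a_1\we b_2\we c_2-b_1\we a_2\we c_2 .
\end{equation}

Let $x\in H_3(\GL_2)$ lie in the kernel of $\inc_\ast$, and define
$j:\GL_2\arr\rr\times\GL_2$ by $j(g)=(1,g)$. Since $\diag(1,g)$ and
$\diag(g,1)$ are conjugate by a fixed matrix, Proposition \ref{gl3} applies to
$jx$. So $jx=(\sigma_1-\sigma_2)t$ for some $t\in H_3(T)$. By Lemma
\ref{cross}(ii) we can write $t=t'-\sum a_1\we b_2\we c_3$, where $t'$ lies in
the sum of the images of the $\ep_i$. Then
\begin{equation}\label{jx}
jx=(\sigma_1-\sigma_2)t'
-\sum\big(a\times(b_1\we c_2)+b\times(a_1\we c_2)\big).
\end{equation}
We apply two operators to this equation. The first recovers $x$, and the second
gives the relation in $\rr\otimes K_2^M(R)$.

Define homomorphisms from $\rr\times\GL_2$ to $\GL_2$ by
\[
\rho_1(a,g)=g,\quad \rho_2(a,g)=\diag(a,\det g),\quad
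\rho_3(a,g)=\diag(1,\det g),
\]
and let $\rho=\rho_1+\rho_2-\rho_3$ on $H_3$. Then
\[
\rho j=1,\qquad \rho\big(a\times(b_1\we c_2)\big)=a_1\we b_2\we c_2 .
\]
If we write $(u,v)_\ast$ for the map induced by $(a,b,c)\mt\diag(u,v)$, then
\begin{align*}
\rho\sigma_1&=(b,c)_\ast+(a,bc)_\ast-(1,bc)_\ast,\\
\rho\sigma_2&=(a,c)_\ast+(b,ac)_\ast-(1,ac)_\ast .
\end{align*}
Since $(u,v)_\ast=(v,u)_\ast$, these two expressions agree as soon as one of
$a,b,c$ is set equal to $1$. Hence $\rho(\sigma_1-\sigma_2)t'=0$, and
\eqref{jx} and \eqref{l} give
\[
x=\sum l_{a,b,c}.
\]

Next consider the operator
\[
\theta=(1-j\rho_1)\big((\mathrm{id}\times\tau)-1\big)
\]
on $H_3(\rr\times\GL_2)$. Its two factors commute. The first kills the image of
$H_3(1\times\GL_2)$, and the second kills the image of $H_3(\rr\times\GL_1)$.
Up to conjugation, each homomorphism $\sigma_k\ep_i$ takes values in one of
these two subgroups. So $\theta$ kills $jx$, $\sigma_1t'$ and $\sigma_2t'$. On
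the other hand,
\[
\theta\big(a\times(b_1\we c_2)\big)=a\times\iota\{b,c\}
=\lambda(a\otimes\{b,c\}).
\]
As the map $\lambda$ of \eqref{lambda} is injective, \eqref{jx} gives
\begin{equation}\label{relation}
\sum\big(a\otimes\{b,c\}+b\otimes\{a,c\}\big)=0
\quad\text{in }\rr\otimes K_2^M(R).
\end{equation}

\begin{thm}[Mirzaii]\label{main}
Let $R$ be a commutative ring with many units. The kernel of
$\inc_\ast:H_3(\GL_2)\arr H_3(\GL_3)$ is the set of finite sums
$\sum l_{a,b,c}$ which satisfy \eqref{relation}. It is contained in
$\rr\cup H_2(\GL_1)$, the image of $\rr\otimes H_2(\GL_1)$ under the cross
product and the diagonal inclusion $\rr\times\GL_1\arr\GL_2$. Moreover it is
killed by $2$.
\end{thm}

\begin{proof}
We have shown that every element of the kernel is such a sum, and by \eqref{l}
every such sum lies in $\rr\cup H_2(\GL_1)$. It remains to show that
\eqref{relation} implies $\inc_\ast\sum l_{a,b,c}=0$ and $2\sum l_{a,b,c}=0$.
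For this we compute the image of
\[
\lambda\big(a\otimes\{b,c\}+b\otimes\{a,c\}\big)\in H_3(\rr\times\GL_2)
\]
under two homomorphisms.

Under $(u,g)\mt\diag(g,u)\in\GL_3$ the image is
\[
(a_3\we b_1\we c_1+b_3\we a_1\we c_1)-(a_3\we b_1\we c_2+b_3\we a_1\we c_2).
\]
The second bracket is zero, as we see by exchanging the coordinates $1$ and $3$
in one of its terms. After a permutation of the coordinates, the first bracket
is $-\inc_\ast l_{a,b,c}$ by \eqref{l}.

Under $(u,g)\mt ug\in\GL_2$ the image is, with $h=\diag(c,c^{-1})$,
\[
(a_1a_2)\we b_1\we h+(b_1b_2)\we a_1\we h
=a_2\we b_1\we h+b_2\we a_1\we h=-2\,l_{a,b,c}.
\]
The last equality holds because exchanging the two coordinates inverts $h$.
Summing over the triples $(a,b,c)$ and using \eqref{relation} proves both
claims.
\end{proof}

\begin{rem}
Proposition \ref{gl3} gives the two equations $\sigma_1t=jx$ and $\sigma_2t=0$,
and we used only their difference. Applying $\theta$ to each of them shows
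slightly more: every element of the kernel can be written as $\sum l_{a,b,c}$
in such a way that $\sum a\otimes\{b,c\}$ and $\sum b\otimes\{a,c\}$ are both
zero.
\end{rem}

\end{document}
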